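\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Non-separable mean field games with large data]
{Non-separable mean field games with large data and long time horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ham}{\mathcal{H}}
\newcommand{\T}{\mathbb{T}^{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jm}{\langle m\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
We study time-dependent mean field games whose Hamiltonian depends locally on the density and need
not be separable. Ambrose obtained classical solutions for Sobolev data under a joint smallness
condition on the time horizon, the data, and the coupling. We remove this condition for a class of
Hamiltonians defined by growth assumptions. The class contains the standard non-singular congestion
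model, with a coupling of any power growth in dimensions one and two. The main tool is a bound for
every finite Lebesgue norm of the density by a power of the maximum of the value function. It also
improves the exponent of Cirant and Goffi for the separable subquadratic model. For Hamiltonians
without structure, we need only a bounded initial density, a Lipschitz terminal cost, and a
smallness condition which is uniform in the horizon. For local payoff functions, we prove
short-time existence under a sharp one-sided condition in place of smallness.
\end{abstract}

\maketitle

\section{Introduction}

Mean field games, which go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e, and Caines
\cite{HMC}, describe Nash equilibria among a continuum of identical agents. An equilibrium consists
of a value function $u$ and a probability density $m$ which solve
\begin{equation}\label{uEq}
-u_{t}-\Delta u+\varepsilon\Ham(t,x,m,Du)=0,
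\end{equation}
\begin{equation}\label{mEq}
m_{t}-\Delta m-\varepsilon\dv\big(m\Ham_{p}(t,x,m,Du)\big)=0
\end{equation}
in $Q=(0,T)\times\T$. The number $\varepsilon>0$ measures the strength of the coupling. The
Hamiltonian $\Ham$ is evaluated at the pointwise value $m(t,x)$, and we do not assume that it is
the sum of a function of $(t,x,Du)$ and a function of $(t,x,m)$. For most of the paper the
boundary conditions are
\begin{equation}\label{BC}
m(0,x)=m_{0}(x),\qquad u(T,x)=u_{T}(x).
\end{equation}
In Section \ref{payoffSection} we also consider a local payoff function,
\begin{equation}\label{payoffBC}
m(0,x)=m_{0}(x),\qquad u(T,x)=G(x,m(T,x)).
\end{equation}

For general Hamiltonians the existence theory is perturbative. Ambrose \cite{A}, whose Hamiltonian
is the negative of ours, constructed classical solutions of \eqref{uEq}--\eqref{BC} for
$(m_{0},u_{T})\in H^{s-1}\times H^{s}$ with $s\geq\lceil\frac{d+5}{2}\rceil$. For given data and
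Hamiltonian, his theorem requires $\varepsilon^{2}T(1+T)$ to be small. An earlier paper \cite{A2}
works in spaces based on the Wiener algebra. Cirant, Gianni, and Mannucci \cite{CGM} proved
short-time existence for positive $m_{0}\in W^{2,\infty}$ and regularizing payoffs. Later work
treats master equations \cite{AM}, kinetic models \cite{AGM}, and rough data for nonlocal
Hamiltonians \cite{ALMN}. Local payoffs are allowed in \cite{A} and \cite{AGM}, at the price of a
second smallness condition, and a linear example in \cite{CGM} shows that some condition is needed.

Without smallness, classical solutions are known mainly in the separable case. Let $1<\gamma\leq2$
and $\gamma'=\gamma/(\gamma-1)$, and consider
\begin{equation}\label{model}
\Ham(t,x,m,p)=\frac{(\nu+|p|^{2})^{\gamma/2}}{\gamma(1+m)^{\alpha}}-m^{r}-f_{0}(t,x),
\qquad \nu\geq0,\quad\alpha\geq0,\quad r>0.
\end{equation}
If $\alpha=0$ and $\gamma=2$, the Hopf--Cole transformation gives classical solutions for every $r$
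\cite{CLLP}. If $\alpha=0$ and $\gamma<2$, the best result known to us is that of Cirant and Goffi
\cite{CG}, who improved on \cite{GPS}. For $d\geq3$ and $\gamma'<d+2$ they require
\begin{equation}\label{CGrange}
r<\frac{\gamma'd}{(d-2)(d+2-\gamma')}.
\end{equation}
The case $\alpha>0$ models congestion and is not separable. For $\alpha\leq4/\gamma'$, which is the
uniqueness condition of Lions, Achdou and Porretta \cite{AP} proved existence and uniqueness of
weak solutions for every $T$. They name the lack of upper bounds on $m$ as an obstacle to classical
solutions. Short-time classical solutions with congestion are constructed in \cite{GV},
\cite{CGM}, and \cite{A}, and a different non-separable crowd model is studied in \cite{GhM}.

Our main result, Theorem \ref{existenceTheorem}, improves the existence theorem of \cite{A} in two
ways. First, under growth assumptions on $\Ham$, it has no smallness condition. For \eqref{model}
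with $\alpha\leq4/\gamma'$ and $(\gamma,\alpha)\neq(2,0)$, it shows that $m$ and $Du$ are bounded
for all $T$, all $\varepsilon$, and all data in $W^{2,\infty}$, provided that
\begin{equation}\label{ourRange}
(d-\gamma')\,r<\gamma'+\frac{d\alpha}{\gamma-1}.
\end{equation}
The solution is then classical if the Hamiltonian is smooth for $m>0$. Condition \eqref{ourRange}
holds for every $r$ when $d\leq\gamma'$, and in particular when $d\leq2$. We know of no earlier
result giving classical solutions of this congestion problem for large data and arbitrary $T$.
Even for $\alpha=0$, the range \eqref{ourRange} is strictly larger than \eqref{CGrange}. For
instance, if $d=3$ and $\gamma=3/2$, then \eqref{CGrange} reads $r<9/2$, while \eqref{ourRange}
allows every $r$.

Second, for Hamiltonians with no structure, the theorem requires only $m_{0}\in L^{\infty}$ and
$u_{T}\in W^{1,\infty}$, and the quantity which must be small is $\varepsilon^{2}\min\{T,1\}$.
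Thus one weak coupling threshold serves for all horizons. In Sobolev spaces we reach every integer
$s>1+d/2$, and this range is optimal.

For the local payoff \eqref{payoffBC}, Theorem \ref{payoffTheorem} gives short-time existence
whenever the matrix $2I+\varepsilon mG_{m}\Ham_{pp}$ is positive definite on the data. This holds
for every convex Hamiltonian and nondecreasing payoff, however large. If the matrix is only
semidefinite, existence can fail for every $T$.

The result without structure is elementary; it uses a forward-backward Duhamel formula, as in
\cite{A2}, in the supremum norm. The main new step is Lemma \ref{keyLemma}. We differentiate
$\int m^{q}(u+C)\,dx$ in time for large $q$. Since the two equations run in opposite directions,
the terms containing $Du\cdot Dm$ cancel, and what remains has a good sign wherever $m$ exceeds a
power of $\max u$. For $q=1$ this is the energy identity of Lasry and Lions, and our treatment of
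that case follows \cite{AP}. A cancellation of $Du\cdot Dm$ was used for stationary congestion
problems by Gomes and Mitake \cite{GM}, and it suggested our computation.

The paper is arranged as follows. Section \ref{preliminaries} collects standard estimates, and
Section \ref{formulation} recasts the system as a fixed point problem. Section
\ref{existenceSection} contains the statement and proof of Theorem \ref{existenceTheorem}, and
Section \ref{uniquenessSection} treats uniqueness. Section \ref{discussionSection} covers local
payoffs, congestion, and examples showing that the hypotheses are needed.

\subsection{Notation and preliminaries}\label{preliminaries}

We take $\T=(\R/2\pi\mathbb{Z})^{d}$. The symbols $\int$ and $\iint$ without limits denote
integrals over $\T$ and $Q$. We write $|\cdot|_{\infty}$ for the supremum norm and $\jm=1+m$.
The spaces $L^{q}$, $H^{s}$, and $C^{a}$ refer to the variable $x$ unless a domain is shown.
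We say that $\Ham$ is of class $C^{k}$ if its derivatives in $(x,m,p)$ up to order $k$ are
continuous in all variables. A solution is \emph{classical} if $u$ and $m$ have one continuous
derivative in $t$ and two in $x$ in $Q$.

Let $S(t)=e^{t\Delta}$, with kernel $\Gamma_{t}$. For $0<t\leq T$, $j\in\{0,1\}$,
$1\leq q\leq\infty$, and $0\leq a\leq b$,
\begin{equation}\label{heat}
|D^{j}S(t)f|_{\infty}\leq Ct^{-\frac{j}{2}-\frac{d}{2q}}\|f\|_{L^{q}},\qquad
\|S(t)f\|_{C^{b}}\leq Ct^{-\frac{b-a}{2}}\|f\|_{C^{a}},
\end{equation}
where $C$ stays bounded for bounded $T$ and $C^{0}$ may be replaced by $L^{\infty}$.
Periodizing the Gaussian gives $\|D\Gamma_{t}\|_{L^{1}}\leq Ct^{-1/2}$, and the Fourier series
gives $\|D\Gamma_{t}\|_{L^{1}}\leq Ce^{-t}$ for $t\geq1$. Hence, with $c_{d}$ depending only on $d$,
\begin{equation}\label{tau}
\tau(T):=\int_{0}^{T}\|D\Gamma_{t}\|_{L^{1}}\,dt\leq c_{d}\min\{\sqrt{T},1\}.
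\end{equation}
We also use the $L^{2}$ theory of the heat equation: if $v(0)\in H^{k}$ and
$v_{t}-\Delta v\in L^{2}(0,T;H^{k-1})$, then $v\in C([0,T];H^{k})\cap L^{2}(0,T;H^{k+1})$.

The next lemma is a special case of \cite[Chapter V, Theorem 1.1]{LSU}, with time reversed.

\begin{lemma}\label{LSULemma}
Let $v\in C(\overline{Q})$ satisfy $Dv\in L^{\infty}(Q)$ and $v_{t},D^{2}v\in L^{2}(Q)$. Suppose
that $|v_{t}+\Delta v|\leq k|Dv|^{2}+g$, where $k$ is a constant and $g\in L^{q}(Q)$ with
$q>(d+2)/2$. Then $\sup_{t}\|v(t)\|_{C^{\eta}}\leq C$, where $\eta\in(0,1)$ and $C$ depend only on
$d,T,k,q$ and on upper bounds for $|v|_{\infty}$, $|Dv(T)|_{\infty}$, and $\|g\|_{L^{q}(Q)}$.
\end{lemma}

The last lemma is needed only in Section \ref{payoffSection}. It follows from the
Littlewood--Paley description of H\"older spaces and \cite[Lemmas 2.2 and 2.4]{BCD}.

\begin{lemma}\label{holderLemma}
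For $\theta\in(0,1)$ there is $C=C(d,\theta)$ such that, for $0\leq t\leq1$,
\[
\Big\|\int_{0}^{t}S(t-s)\dv R(s)\,ds\Big\|_{C^{1+\theta}}\leq C\sup_{s}\|R(s)\|_{C^{\theta}}.
\]
Moreover, if $M\in C^{\infty}(\R^{d})$ and $|\xi|^{j}|D^{j}M(\xi)|\leq1$ for $0\leq j\leq d+2$, then
the Fourier multiplier with symbol $M$ has norm at most $C$ on $C^{1+\theta}(\T)$.
\end{lemma}

\section{Formulation as a Fixed Point Problem}\label{formulation}

Let $m_{0}\in L^{\infty}$ be a probability density and let $u_{T}\in W^{1,\infty}$. Our standing
assumption is the following.

\medskip
\noindent{\bf(H1)} The functions $\Ham$ and $\Ham_{p}$ are continuous on
$[0,T]\times\T\times[0,\infty)\times\R^{d}$.
\medskip

A \emph{bounded solution} of \eqref{uEq}--\eqref{BC} is a pair $(u,m)$ with $m\geq0$ and
$m,Du\in L^{\infty}(Q)$ such that
\begin{align}
u(t)&=S(T-t)u_{T}-\varepsilon\int_{t}^{T}S(s-t)\Ham(s,\cdot,m,Du)\,ds,\label{uDuhamel}\\
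m(t)&=S(t)m_{0}+\varepsilon\int_{0}^{t}S(t-s)\dv\big(m\Ham_{p}(s,\cdot,m,Du)\big)\,ds.
\label{mDuhamel}
\end{align}
Then $u\in C(\overline{Q})$, and $m(t)$ is a probability density for each $t$. By the $L^{2}$ theory,
\begin{equation}\label{energyClass}
u_{t},\,D^{2}u,\,Dm\in L^{2}(Q),\qquad m_{t}\in L^{2}(0,T;H^{-1}),\qquad m,\,Du\in C([0,T];L^{2}).
\end{equation}

For $V=(m,p)\in L^{\infty}(Q;\R\times\R^{d})$ let $\|V\|=\max\{|m|_{\infty},|p|_{\infty}\}$ and
$m_{+}=\max\{m,0\}$. Define
\begin{gather*}
V^{0}(t)=\big(S(t)m_{0},\,S(T-t)Du_{T}\big),\\
N(V)=\big(\Ham(t,x,m_{+},p),\,m_{+}\Ham_{p}(t,x,m_{+},p)\big),\\
\mathcal{D}(h,R)(t)=\Big(\int_{0}^{t}S(t-s)\dv R(s)\,ds,\ -\int_{t}^{T}DS(s-t)h(s)\,ds\Big).
\end{gather*}

\begin{lemma}\label{fixedPointLemma}
The operator $\mathcal{D}$ is compact on $L^{\infty}(Q;\R\times\R^{d})$ and has norm at most
$\tau(T)$. The map $N$ is continuous on this space and bounded on bounded sets. The solutions of
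\begin{equation}\label{fixedPoint}
V=V^{0}+\varepsilon\mathcal{D}N(V)
\end{equation}
are exactly the pairs $(m,Du)$ with $(u,m)$ a bounded solution.
\end{lemma}

\begin{proof}
After extension by zero in time, each component of $\mathcal{D}$ is a space-time convolution with a
kernel of $L^{1}$ norm $\tau(T)$. Translation is continuous in $L^{1}$, so bounded sets are mapped
to bounded equicontinuous sets, and $\mathcal{D}$ is compact. The claim about $N$ follows from
uniform continuity of $\Ham$ and $\Ham_{p}$ on compact sets.

A bounded solution clearly satisfies \eqref{fixedPoint}. Conversely, if $V=(m,p)$ satisfies
\eqref{fixedPoint}, then $m_{t}-\Delta m=\dv R$ for a bounded field $R$ which vanishes where $m<0$.
Testing with $\min\{m,0\}$ gives $m\geq0$. If we define $u$ by \eqref{uDuhamel} with $p$ in place of
$Du$ on the right, then $Du=p$.
\end{proof}

Higher regularity of bounded solutions requires no smallness.

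\begin{lemma}\label{regularityLemma}
Let $(u,m)$ be a bounded solution.
\begin{enumerate}
\item[(i)] We have $m>0$ in $Q$. If $\Ham$ is of class $C^{3}$ for $m>0$, the solution is classical.
\item[(ii)] Let $s\geq1$ be an integer, let $\Ham$ be of class $C^{s}$ for $m\geq0$, and let
$(m_{0},u_{T})\in H^{s-1}\times H^{s}$. Then
\begin{equation}\label{sobolevClass}
(m,u)\in C([0,T];H^{s-1}\times H^{s})\cap L^{2}(0,T;H^{s}\times H^{s+1}).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{fixedPoint}, $V=(m,Du)$ is continuous in $Q$. The density is a nonnegative weak
solution, of mass one, of a Fokker--Planck equation with bounded drift. Harnack's inequality
\cite{AS} shows that it is positive in $Q$. Thus, on compact subintervals of $(0,T)$, $V$ takes
values in a compact subset of $(0,\infty)\times\R^{d}$.

Suppose that $V\in L^{\infty}_{\rm loc}((0,T);C^{a})$ with $0\leq a<2$. Then the same holds for
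$N(V)$. Restart \eqref{uDuhamel} and \eqref{mDuhamel} at interior times and use the bound
$\|DS(t)f\|_{C^{a+3/4}}\leq Ct^{-7/8}\|f\|_{C^{a}}$. This gives
$V\in L^{\infty}_{\rm loc}((0,T);C^{a+3/4})$. Starting from $a=0$, three steps lead to $C^{9/4}$.
Interpolation with \eqref{energyClass} gives $V\in C((0,T);C^{2})$, and then $u_{t}$ and $m_{t}$ are
continuous by the equations.

(ii) Suppose that $V\in L^{2}(0,T;H^{k})$ for an integer $0\leq k\leq s-1$; this is true for $k=0$.
Moser's composition estimate \cite[Chapter 13, Section 3]{Taylor} gives
$\|N(V)\|_{H^{k}}\leq C(1+\|V\|_{H^{k}})$, with $C$ depending on $V$ only through $\|V\|$. The $L^{2}$
theory then gives $V\in C([0,T];H^{k})\cap L^{2}(0,T;H^{k+1})$. Induction on $k$ finishes the proof.
\end{proof}

\section{A Priori Estimates and Existence of Solutions}\label{existenceSection}

We use either a smallness assumption or growth assumptions. For $\rho>0$, let $\mathcal{R}_{\rho}$
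be the set of $(m,p)\in[0,\infty)\times\R^{d}$ such that
\[
\operatorname{ess\,inf}m_{0}-\rho\leq m\leq|m_{0}|_{\infty}+\rho,\qquad|p|\leq|Du_{T}|_{\infty}+\rho.
\]
Let $F(\rho)$ be the supremum of $\max\{|\Ham|,|m\Ham_{p}|\}$ over
$\overline{Q}\times\mathcal{R}_{\rho}$. With $c_{d}$ from \eqref{tau}, the smallness assumption is:

\medskip
\noindent{\bf(H2)} For some $\rho>0$, we have $c_{d}\,\varepsilon\min\{\sqrt{T},1\}\,F(\rho)\leq\rho$.
\medskip

The growth assumption involves two exponents. The first, $\beta$, is the growth rate of the running
cost in $m$. The second, $\sigma$, measures how expensive it is to move where $m$ is large.

\medskip
\noindent{\bf(H3)} There are exponents $0<\sigma\leq\beta$ and constants $c_{0},C_{0}>0$ such that
\begin{gather}
-C_{0}\jm^{\beta}\leq\Ham\leq C_{0}(1+|p|^{2}),\qquad p\cdot\Ham_{p}\geq-C_{0}\jm^{\sigma},
\label{growth1}\\
p\cdot\Ham_{p}-\Ham\geq c_{0}\Lambda-C_{0}\jm^{\sigma},\qquad\text{where }
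\Lambda:=\jm^{\beta}+\jm^{\sigma}|\Ham_{p}|^{2}.\label{growth2}
\end{gather}

This involves neither convexity nor monotonicity. A weak form of monotonicity will enlarge the
admissible range of exponents. Given $t$ and two points $(x_{i},m_{i},p_{i})$, $i=1,2$, let
$\Ham^{i}$ and $\Ham_{p}^{i}$ denote the values at $(t,x_{i},m_{i},p_{i})$, and put
\[
\mathcal{M}=(m_{1}\Ham_{p}^{1}-m_{2}\Ham_{p}^{2})\cdot(p_{1}-p_{2})-(\Ham^{1}-\Ham^{2})(m_{1}-m_{2}).
\]

\noindent{\bf(H4)} With $\beta$ as in {\bf(H3)}, there are $c_{1},C_{1}>0$ such that, at all such points,
\begin{multline*}
\mathcal{M}\geq c_{1}\Big(m_{1}^{\frac{\beta+1}{2}}-m_{2}^{\frac{\beta+1}{2}}\Big)^{2}
-C_{1}\big(\sqrt{m_{1}}-\sqrt{m_{2}}\big)^{2}\\
-C_{1}|x_{1}-x_{2}|^{2}(1+m_{1}+m_{2})^{\beta+1}.
\end{multline*}

\begin{theorem}\label{existenceTheorem}
Fix $T,\varepsilon>0$, a probability density $m_{0}\in L^{\infty}(\T)$, and
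$u_{T}\in W^{1,\infty}(\T)$. Suppose that {\bf(H1)} holds, together with one of the following:
\begin{enumerate}
\item[(a)] {\bf(H2)} holds;
\item[(b)] {\bf(H3)} holds, and $(d+2)(\beta-\sigma)<2(\beta+1)$;
\item[(c)] {\bf(H3)} and {\bf(H4)} hold, $m_{0},u_{T}\in W^{2,\infty}(\T)$, and
$d(\beta-\sigma)<2(\beta+1)$.
\end{enumerate}
Then \eqref{uEq}--\eqref{BC} has a bounded solution. In case {\rm(a)}, it can be chosen with
$(m,Du)$ taking values in $\mathcal{R}_{\rho}$. The solution is classical if $\Ham$ is of class
$C^{3}$ for $m>0$. It satisfies \eqref{sobolevClass} if, for an integer $s\geq1$, $\Ham$ is of class
$C^{s}$ and $(m_{0},u_{T})\in H^{s-1}\times H^{s}$.
\end{theorem}

The regularity statements are contained in Lemma \ref{regularityLemma}, so only existence remains.

\begin{proof}[Proof in case {\rm(a)}]
If $V=(m,p)$ and $\|V-V^{0}\|\leq\rho$, then $(m_{+},p)$ takes values in $\mathcal{R}_{\rho}$, by
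the maximum principle for $S(t)$. Hence
$\|\varepsilon\mathcal{D}N(V)\|\leq\varepsilon\tau(T)F(\rho)\leq\rho$. The right-hand side of
\eqref{fixedPoint} is therefore a continuous compact map of this ball into itself, and Schauder's
theorem gives a fixed point.
\end{proof}

For the other cases we assume {\bf(H3)} and estimate all solutions along a homotopy. Let
$0<\lambda\leq\varepsilon$, and let $(u,m)$ be a bounded solution of the problem with $\lambda$ in
place of $\varepsilon$. The functions $\Ham$, $\Ham_{p}$, and $\Lambda$ are evaluated along this
solution. Constants may depend on $d$, $T$, $\varepsilon$, the data, and the constants and exponents
in the hypotheses, but not on $\lambda$ or on the solution.

We first bound $u$ from below. Let $k=\varepsilon C_{0}$ and $z=\exp(-ku-k^{2}(T-t))$. By
\eqref{growth1},
\[
-z_{t}-\Delta z=kz\big(\lambda\Ham-k-k|Du|^{2}\big)\leq0.
\]
Thus $z\leq\max z(T)$, and so $u\geq\min u_{T}-kT$. We define
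\[
\phi=u-\min u_{T}+kT+1\geq1,\qquad U=\max_{\overline{Q}}\phi<\infty.
\]
From \eqref{uDuhamel} and the lower bound for $\Ham$,
\begin{equation}\label{phiUpper}
\phi(t)\leq C+C\lambda\int_{t}^{T}S(s-t)\,m^{\beta}(s)\,ds.
\end{equation}
This controls $U$ by $m$. The next lemma goes in the opposite direction.

\begin{lemma}\label{keyLemma}
We have
\begin{equation}\label{energy}
\int\phi(0)+\lambda\iint m\Lambda\leq C,
\end{equation}
and, for every finite $q\geq2+\sigma$,
\begin{equation}\label{key}
\sup_{0\leq t\leq T}\|m(t)\|_{L^{q}}\leq C_{q}\,U^{1/\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $q=1$ or $q\geq2+\sigma$. Test the equation for $u$ with $m^{q}$ and the equation for $m$ with
$qm^{q-1}\phi$:
\begin{align*}
\int m^{q}u_{t}&=\int qm^{q-1}Dm\cdot Du+\lambda\int m^{q}\Ham,\\
\langle m_{t},qm^{q-1}\phi\rangle&=-\int(Dm+\lambda m\Ham_{p})\cdot
\big(qm^{q-1}Du+q(q-1)\phi\,m^{q-2}Dm\big).
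\end{align*}
Terms with the factor $q-1$ are omitted when $q=1$. On adding, the terms with $Dm\cdot Du$ cancel:
\begin{multline}\label{identity}
\frac{d}{dt}\int m^{q}\phi=-\lambda\int m^{q}\big(q\,Du\cdot\Ham_{p}-\Ham\big)\\
-q(q-1)\int\phi\,m^{q-2}Dm\cdot(Dm+\lambda m\Ham_{p}).
\end{multline}
The chain rule used here and below is justified by mollifying $m$ in $x$, since $m$, $\phi$, and
$Du$ are bounded and \eqref{energyClass} holds.

By {\bf(H3)}, $q\,Du\cdot\Ham_{p}-\Ham\geq c_{0}\Lambda-qC_{0}\jm^{\sigma}$. Completing the square gives
\begin{equation}\label{square}
-Dm\cdot(Dm+\lambda m\Ham_{p})\leq\frac{\lambda^{2}}{4}m^{2}|\Ham_{p}|^{2}
\leq\frac{\varepsilon\lambda}{4}m^{2}\jm^{-\sigma}\Lambda.
\end{equation}
With $a_{q}=\varepsilon q(q-1)/4$, we deduce from \eqref{identity} that
\begin{equation}\label{firstPart}
\frac{d}{dt}\int m^{q}\phi\leq\lambda\int\big(-c_{0}+a_{q}U\jm^{-\sigma}\big)m^{q}\Lambda
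+\varepsilon qC_{0}\int\jm^{q+\sigma}.
\end{equation}
For the last integral we use the equation for $m$ alone. By \eqref{square} and the bound
$\jm^{q-2}m^{2}\leq C_{q}(m+m^{q})$, there is $b_{q}>0$ such that
\begin{equation}\label{secondPart}
\begin{split}
\frac{d}{dt}\int\jm^{q+\sigma}
&=-(q+\sigma)(q+\sigma-1)\int\jm^{q+\sigma-2}Dm\cdot(Dm+\lambda m\Ham_{p})\\
&\leq b_{q}\lambda\int(m+m^{q})\Lambda.
\end{split}
\end{equation}
Define
\[
Y_{q}(t)=\int m^{q}\phi+\frac{c_{0}}{4b_{q}}\int\jm^{q+\sigma}.
\]
Then \eqref{firstPart} and \eqref{secondPart} give
\begin{equation}\label{Yq}
Y_{q}'\leq C_{q}Y_{q}+\lambda\int\Theta_{q}\,m\Lambda,\qquad
\Theta_{q}=\frac{c_{0}}{4}+m^{q-1}\Big(a_{q}U\jm^{-\sigma}-\frac{3c_{0}}{4}\Big).
\end{equation}

Take $q=1$, so that $\Theta_{1}=-c_{0}/2$. Let $E=\lambda\iint m\Lambda$, which is finite and at
least $\lambda\iint m^{\beta+1}$. Gronwall's inequality, the boundedness of $m_{0}$,
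\eqref{phiUpper}, and H\"older's inequality give, in turn,
\[
E\leq CY_{1}(0)\leq C+C\int\phi(0)\leq C+C\lambda\iint m^{\beta}\leq C+CE^{\beta/(\beta+1)}.
\]
This proves \eqref{energy}. In particular $Y_{q}(0)\leq C_{q}$ for every $q$.

Now take $q\geq2+\sigma$. Where $\jm^{\sigma}\geq4a_{q}U/(3c_{0})$, we have $\Theta_{q}\leq c_{0}/4$.
Elsewhere,
\[
\Theta_{q}\leq\frac{c_{0}}{4}+a_{q}U\jm^{q-1-\sigma}\leq C_{q}U^{(q-1)/\sigma}.
\]
Since $U\geq1$, the last bound holds everywhere. Gronwall's inequality in \eqref{Yq}, together with
\eqref{energy}, gives $Y_{q}\leq C_{q}U^{(q-1)/\sigma}$ on $[0,T]$. As $\int m^{q}\leq Y_{q}$, this
proves \eqref{key}.
\end{proof}

In case (c) we need a version of the second-order estimate of Lasry and Lions, which is also used
in \cite{GPS} and \cite{CG}. Following \cite{GrM}, we work with translations.

\begin{lemma}\label{secondOrderLemma}
If {\bf(H4)} holds and $m_{0},u_{T}\in W^{2,\infty}$, then
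\[
\lambda\int_{0}^{T}\big\|m^{(\beta+1)/2}\big\|_{H^{1}}^{2}\,dt\leq C.
\]
\end{lemma}

\begin{proof}
For $h\in\R^{d}$ write $f^{h}(t,x)=f(t,x+h)$. For $0<\delta<1$, testing the equation for $m$ with
$\log(m+\delta)$ gives
\[
\frac{d}{dt}\int(m+\delta)\log(m+\delta)+\frac12\int\frac{|Dm|^{2}}{m+\delta}
\leq\frac{\lambda^{2}}{2}\int m|\Ham_{p}|^{2}.
\]
By \eqref{energy}, $\iint|D\sqrt{m+\delta}|^{2}\leq C$. Letting $\delta\to0$, we find
\begin{equation}\label{fisher}
\iint\big(\sqrt{m^{h}}-\sqrt{m}\big)^{2}\leq C|h|^{2}.
\end{equation}

Let $\mathcal{M}$ be evaluated at $(x+h,m^{h},Du^{h})$ and $(x,m,Du)$. Test the equation for
$u^{h}-u$ with $m^{h}-m$, and conversely. The Laplacians cancel, and
\begin{equation}\label{duality}
\frac{d}{dt}\int(u^{h}-u)(m^{h}-m)=-\lambda\int\mathcal{M}.
\end{equation}
We integrate in time and use $\int(f^{h}-f)(g^{h}-g)=\int f\,(2g-g^{h}-g^{-h})$ to move both
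differences onto the data. By \eqref{energy},
\[
\lambda\iint\mathcal{M}\leq|h|^{2}\Big(|D^{2}m_{0}|_{\infty}\int\phi(0)
+|D^{2}u_{T}|_{\infty}\int m(T)\Big)\leq C|h|^{2}.
\]
The two negative terms in {\bf(H4)} are controlled by \eqref{fisher} and \eqref{energy}. Therefore
\[
\lambda\iint\big((m^{h})^{(\beta+1)/2}-m^{(\beta+1)/2}\big)^{2}\leq C|h|^{2}
\]
for all $h$. Together with $\lambda\iint m^{\beta+1}\leq C$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existenceTheorem} in cases {\rm(b)} and {\rm(c)}]
\emph{Step 1: the bound for $u$.} In both cases there is $\ell\in[1,\infty)$ such that, with
$n=2+d/\ell$,
\begin{equation}\label{input}
\lambda\int_{0}^{T}\|m^{\beta+1}\|_{L^{\ell}}\,dt\leq C\qquad\text{and}\qquad
n(\beta-\sigma)<2(\beta+1).
\end{equation}
In case (b), take $\ell=1$ and use \eqref{energy}. In case (c), use Lemma \ref{secondOrderLemma} and
Sobolev's inequality. If $d\geq3$, take $\ell=d/(d-2)$, so that $n=d$. If $d\leq2$, every finite
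$\ell$ is allowed, and the second inequality holds for large $\ell$.

By \eqref{input} and $0<\sigma\leq\beta$, we can choose $\vartheta$ with
\[
\beta-\sigma<\vartheta(\beta+1)<\min\{\beta,\ 2(\beta+1)/n\}.
\]
Then $0<\vartheta<1$, $n\vartheta<2$, and $\omega:=\beta-\vartheta(\beta+1)$ lies in $(0,\sigma)$.
Define $b$ by $1/b=\vartheta/\ell+\omega/q$, where $q\geq2+\sigma$ is so large that $b>1$ and
\begin{equation}\label{integrable}
\frac{d}{b}+2\vartheta=n\vartheta+\frac{d\omega}{q}<2.
\end{equation}
H\"older's inequality and \eqref{key} give
\[
\|m^{\beta}\|_{L^{b}}\leq\|m^{\beta+1}\|_{L^{\ell}}^{\vartheta}\|m\|_{L^{q}}^{\omega}
\leq CU^{\omega/\sigma}\|m^{\beta+1}\|_{L^{\ell}}^{\vartheta}.
\]
We insert this in \eqref{phiUpper}, and use \eqref{heat} and H\"older's inequality in time:
\[
U\leq C+CU^{\omega/\sigma}
\Big(\lambda\int_{0}^{T}t^{-\frac{d}{2b(1-\vartheta)}}\,dt\Big)^{1-\vartheta}
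\Big(\lambda\int_{0}^{T}\|m^{\beta+1}\|_{L^{\ell}}\,dt\Big)^{\vartheta}.
\]
The first integral converges by \eqref{integrable}. Hence $U\leq C+CU^{\omega/\sigma}$, and
$U\leq C$ because $\omega<\sigma$. Returning to \eqref{key}, we have
\begin{equation}\label{allq}
|u|_{\infty}\leq C,\qquad\sup_{t}\|m(t)\|_{L^{q}}\leq C_{q}\quad\text{for every }q<\infty.
\end{equation}

\emph{Step 2: the bound for $Du$.} By \eqref{growth1}, $|\lambda\Ham|\leq k|Du|^{2}+k\jm^{\beta}$.
So Lemma \ref{LSULemma} and \eqref{allq} give $\sup_{t}\|u(t)\|_{C^{\eta}}\leq C$. We now
interpolate, in the spirit of \cite{AC}. Let $P=1+|Du|_{\infty}$ and $\delta\in(0,1)$. For $t<T$,
put $t'=\min\{t+(\delta/P)^{2},T\}$. Then
\[
Du(t)=DS(t'-t)u(t')-\lambda\int_{t}^{t'}DS(s-t)\Ham\,ds.
\]
The first term is bounded by $|Du_{T}|_{\infty}$ if $t'=T$, and by $C(P/\delta)^{1-\eta}$ otherwise.
In the integral we apply \eqref{heat} with $q=\infty$ to the part of $\lambda\Ham$ bounded by
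$kP^{2}$, and with $q=2d$ to the part bounded by $k\jm^{\beta}$. This gives the bound
$C\sqrt{t'-t}\,P^{2}+C$. Thus
\[
P\leq C(P/\delta)^{1-\eta}+C\delta P+C,
\]
with $C$ independent of $\delta$. Fixing $\delta$ small yields $P\leq C$.

\emph{Step 3: the bound for $m$.} By {\bf(H3)},
$c_{0}|\Ham_{p}|^{2}\leq|Du||\Ham_{p}|+2C_{0}\jm^{\beta}$, so $|m\Ham_{p}|\leq C\jm^{1+\beta/2}$.
Now \eqref{mDuhamel}, \eqref{allq}, and \eqref{heat} with $q=2d$ give $|m|_{\infty}\leq C$.

\emph{Step 4: existence.} By Lemma \ref{fixedPointLemma} and Steps 2 and 3, the solutions of
$Z=\lambda\mathcal{D}N(V^{0}+Z)$ with $0\leq\lambda\leq\varepsilon$ form a bounded set. The map
$Z\mapsto\mathcal{D}N(V^{0}+Z)$ is continuous and compact. The Leray--Schauder theorem
\cite[Theorem 11.3]{GT} gives a solution for $\lambda=\varepsilon$, and $V=V^{0}+Z$ solves
\eqref{fixedPoint}.
\end{proof}

\begin{remark}
Case (a) contains the existence theorem of \cite{A}, up to the value of an unspecified constant
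$c$, and with continuity of the Hamiltonian in $t$ understood. Let $\bar m=(2\pi)^{-d}$ and
$\mathcal{S}\geq4\|m_{0}-\bar m\|_{H^{s-1}}^{2}+4\|Du_{T}\|_{H^{s-1}}^{2}$. The hypothesis in \cite{A} is
\[
c\,\varepsilon^{2}T(1+T)(1+2\mathcal{S})^{s+2}F_{*}^{2}\leq\mathcal{S}.
\]
Here $F_{*}$ bounds $\Ham$ and its derivatives up to order $s+2$ on the set
$|m-\bar m|+|p|\leq C_{*}\sqrt{2\mathcal{S}}$, where $C_{*}$ is the Sobolev embedding constant. For
$\rho=C_{*}\sqrt{\mathcal{S}}/4$, that set contains $\mathcal{R}_{\rho}$. Therefore
$F(\rho)\leq C(1+\mathcal{S})^{1/2}F_{*}$, and {\bf(H2)} follows if $c$ is large enough. Data in
$H^{s-1}\times H^{s}$ are admissible in Theorem \ref{existenceTheorem} as soon as $s>1+d/2$, and
\eqref{sobolevClass} adds continuity in time in the top norm.
\end{remark}

\section{Uniqueness}\label{uniquenessSection}

The first part of the next theorem is a counterpart of the uniqueness theorem of \cite{A} which is
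uniform in the horizon. The second part is the monotonicity argument of Lasry and Lions (see
\cite{LL}, \cite{AP}), which we record for bounded solutions.

\begin{theorem}\label{uniquenessTheorem}
Assume {\bf(H1)}, and let $(u^{1},m^{1})$ and $(u^{2},m^{2})$ be bounded solutions of
\eqref{uEq}--\eqref{BC}. They coincide in either of the following cases.
\begin{enumerate}
\item[(i)] Both pairs $(m^{i},Du^{i})$ take values in a set on which $\Ham$ and $m\Ham_{p}$ are
$L$-Lipschitz for the norm $\max\{|m|,|p|\}$, uniformly in $(t,x)$, and
$c_{d}\,\varepsilon\min\{\sqrt{T},1\}L<1$.
\item[(ii)] Whenever $x_{1}=x_{2}$ we have $\mathcal{M}\geq0$, with strict inequality if
$m_{1}\neq m_{2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $V^{i}=(m^{i},Du^{i})$. By Lemma \ref{fixedPointLemma},
$\|V^{1}-V^{2}\|\leq\varepsilon\tau(T)L\|V^{1}-V^{2}\|$. So $V^{1}=V^{2}$, and $u^{1}=u^{2}$ by
\eqref{uDuhamel}.

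(ii) The computation in \eqref{duality}, applied to the two solutions, gives $\iint\mathcal{M}=0$.
Hence $m^{1}=m^{2}$. By {\bf(H1)}, $\Ham$ is locally Lipschitz in $p$. Thus \eqref{uDuhamel} gives
$|Du^{1}-Du^{2}|_{\infty}\leq C\tau(h)|Du^{1}-Du^{2}|_{\infty}$ on $(T-h,T)\times\T$. For small $h$
it follows that $u^{1}=u^{2}$ there, and finitely many such steps cover $[0,T]$.
\end{proof}

\section{Extensions and Discussion}\label{discussionSection}

\subsection{Local payoff functions}\label{payoffSection}

Under \eqref{payoffBC} the two equations are coupled at the highest order, and this coupling does
not become small as $T\to0$. We therefore invert it. Define
\[
u_{*}=G(\cdot,m_{0}),\qquad g=G_{m}(\cdot,m_{0}),\qquad
A=\varepsilon m_{0}\Ham_{pp}(0,\cdot,m_{0},Du_{*}).
\]
In this subsection, $\|\cdot\|_{a}$ is the $C^{a}(\T)$ norm, with the supremum over $t\in[0,T]$
taken for functions of time.

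\begin{theorem}\label{payoffTheorem}
Let $\varepsilon>0$ and $0<\theta<\theta'<1$. Let $m_{0}\in C^{1+\theta'}$ be a probability
density. Let $G$ and $\Ham$ be of class $C^{4}$ for $t\in[0,1]$ and for $m$ in an open interval
containing the range of $m_{0}$. Assume that
\begin{equation}\label{payoffCondition}
2I+g(x)A(x)\ \text{is positive definite for every }x\in\T.
\end{equation}
Then there are $\rho,T_{0}>0$ such that, for $0<T\leq T_{0}$, the problem \eqref{uEq}, \eqref{mEq},
\eqref{payoffBC} has exactly one bounded solution with
$\|m-m_{0}\|_{1+\theta}+\|u-u_{*}\|_{1+\theta}\leq\rho$. This solution is classical.
\end{theorem}

From now on $T\leq1$, and constants are independent of $T$. Write
$\mathcal{I}h(t)=\int_{0}^{t}S(t-s)h(s)\,ds$. Lemma \ref{holderLemma} and \eqref{heat} give
\begin{equation}\label{Ibounds}
\begin{aligned}
\|\mathcal{I}\dv R\|_{1+\theta}&\leq C\|R\|_{\theta},&
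\|\mathcal{I}\dv R\|_{1+\theta}&\leq CT^{\frac{\theta'-\theta}{2}}\|R\|_{\theta'},\\
\|\mathcal{I}\dv R\|_{1}&\leq CT^{\frac{\theta}{2}}\|R\|_{\theta},&
\|\mathcal{I}h\|_{1+\theta}&\leq CT^{\frac{1-\theta}{2}}|h|_{\infty}.
\end{aligned}
\end{equation}
The same bounds hold for the backward integral. For $\zeta\in C^{1+\theta}$, define
\begin{equation}\label{Kdef}
w(t)=S(T-t)(g\zeta),\qquad\mu=\mathcal{I}\dv(ADw),\qquad K\zeta=\mu(T).
\end{equation}
Since $g\in C^{1+\theta}$ and $A\in C^{\theta}$, we have
$\|w\|_{1+\theta}+\|\mu\|_{1+\theta}\leq C\|\zeta\|_{1+\theta}$ and $\|w\|_{1}\leq C\|\zeta\|_{1}$.

\begin{lemma}\label{inversionLemma}
For small $T$, the operator $I-K$ is invertible on $C^{1+\theta}$, and its inverse is bounded
independently of $T$.
\end{lemma}

\begin{proof}
For $y\in\T$, let $K_{y}$ be the operator \eqref{Kdef} with the constant coefficients $g(y)$ and
$A(y)$. Then $I-K_{y}$ is the Fourier multiplier with symbol $M_{y}(\sqrt{T}\xi)$, where
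\[
M_{y}(\xi)=1+g(y)\,\big(A(y)\xi\cdot\xi\big)\,\frac{1-e^{-2|\xi|^{2}}}{2|\xi|^{2}}.
\]
By \eqref{payoffCondition} and compactness, $gA\geq-2(1-c)I$ for some $c\in(0,1)$, so $M_{y}\geq c$.
Also $M_{y}$ is smooth and $|\xi|^{j}|D^{j}M_{y}|\leq C_{j}$. The same derivative bounds then hold
for $1/M_{y}$, and they are invariant under dilation. By Lemma \ref{holderLemma}, $(I-K_{y})^{-1}$
is bounded on $C^{1+\theta}$, uniformly in $y$ and $T$.

Let $\delta>0$ be small. Let $\chi=\chi_{y}$ be a translate of a fixed smooth function with values in
$[0,1]$, equal to one on $B(y,\delta)$ and supported in $B(y,2\delta)$. With $w$ and $\mu$ as in
\eqref{Kdef},
\begin{align*}
(-\partial_{t}-\Delta)(\chi w)&=h_{1},\\
(\partial_{t}-\Delta)(\chi\mu)&=\dv\big(A(y)D(\chi w)\big)+\dv\big((A-A(y))\chi Dw\big)+h_{2},
\end{align*}
where
\begin{align*}
h_{1}&=-2D\chi\cdot Dw-w\Delta\chi,\\
h_{2}&=-\dv\big(wA(y)D\chi\big)-D\chi\cdot ADw-2D\chi\cdot D\mu-\mu\Delta\chi.
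\end{align*}
Both $|h_{1}|_{\infty}$ and $|h_{2}|_{\infty}$ are at most $C_{\delta}\|\zeta\|_{1+\theta}$. Moreover,
$\chi w(T)=g(y)\chi\zeta+(g-g(y))\chi\zeta$. Duhamel's formula and \eqref{Ibounds} therefore give
\begin{multline*}
\|\chi K\zeta-K_{y}(\chi\zeta)\|_{1+\theta}\leq C\|(g-g(y))\chi\zeta\|_{1+\theta}\\
+C\|(A-A(y))\chi Dw\|_{\theta}+C_{\delta}T^{\frac{1-\theta}{2}}\|\zeta\|_{1+\theta}.
\end{multline*}
For $j=0,1$ we have the product estimate
\[
\|\psi v\|_{j+\theta}\leq C|\psi|_{\infty}\|v\|_{j+\theta}+C\|\psi\|_{j+\theta}\|v\|_{j}.
\]
It bounds the first two terms on the right by
$C\delta^{\theta}\|\zeta\|_{1+\theta}+C_{\delta}\|\zeta\|_{1}$.

Let $f=\zeta-K\zeta$. Then $(I-K_{y})(\chi\zeta)=\chi f+\chi K\zeta-K_{y}(\chi\zeta)$. Also
$\|\zeta\|_{1+\theta}\leq\sup_{y}\|\chi_{y}\zeta\|_{1+\theta}+C_{\delta}\|\zeta\|_{1}$. Hence
\[
\|\zeta\|_{1+\theta}\leq\big(C\delta^{\theta}+C_{\delta}T^{\frac{1-\theta}{2}}\big)\|\zeta\|_{1+\theta}
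+C_{\delta}\big(\|f\|_{1+\theta}+\|\zeta\|_{1}\big).
\]
By \eqref{Ibounds}, $\|\zeta\|_{1}\leq\|f\|_{1}+CT^{\theta/2}\|\zeta\|_{1+\theta}$. Choosing first
$\delta$ and then $T$ small, we obtain $\|\zeta\|_{1+\theta}\leq C\|f\|_{1+\theta}$. The argument
applies uniformly with $\lambda A$ in place of $A$, that is, to $I-\lambda K$, for
$0\leq\lambda\leq1$. The method of continuity \cite[Theorem 5.2]{GT} gives invertibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{payoffTheorem}]
Let $X$ be the Banach space of pairs $Z=(\mu,w)$ of continuous functions on $\overline{Q}$ with
$\|Z\|_{X}=\|\mu\|_{1+\theta}+\|w\|_{1+\theta}<\infty$. Define
\[
\mathcal{K}(\mu,w)=\big(\mathcal{I}\dv(ADw),\ S(T-t)(g\mu(T))\big).
\]
The equation $(I-\mathcal{K})(\mu,w)=(f_{1},f_{2})$ is equivalent to
\begin{gather*}
w=f_{2}+S(T-t)(g\zeta),\qquad\mu=f_{1}+\mathcal{I}\dv(ADw),\\
(I-K)\zeta=\big(f_{1}+\mathcal{I}\dv(ADf_{2})\big)(T),
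\end{gather*}
with $\zeta=\mu(T)$. By Lemma \ref{inversionLemma}, $I-\mathcal{K}$ has a uniformly bounded inverse
on $X$ for small $T$.

Let $B=\varepsilon m\Ham_{p}$, regarded as a function of $(t,x,m,p)$. Let $\Psi(m,u)$ be the pair of
right-hand sides of \eqref{mDuhamel} and \eqref{uDuhamel}, with $G(\cdot,m(T))$ in place of $u_{T}$.
Put $Z_{*}=(m_{0},u_{*})$ and
\[
\mathcal{E}(Z)=\Psi(Z_{*}+Z)-Z_{*}-\mathcal{K}Z.
\]
This is defined on the ball $\|Z\|_{X}\leq\rho$ if $\rho$ is small. The pair $(m,u)=Z_{*}+Z$ is a
fixed point of $\Psi$ exactly when $Z=(I-\mathcal{K})^{-1}\mathcal{E}(Z)$.

We have $m_{0},u_{*}\in C^{1+\theta'}$ and
$\|S(t)f-f\|_{C^{1+\theta}}\leq Ct^{(\theta'-\theta)/2}\|f\|_{C^{1+\theta'}}$. Together with
\eqref{Ibounds}, this gives $\|\mathcal{E}(0)\|_{X}\leq CT^{(\theta'-\theta)/2}$.

Now take $Z_{1},Z_{2}$ in the ball and let $(\mu,w)=Z_{1}-Z_{2}$. A bar will denote the average of a
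function along the segment from $Z_{*}+Z_{2}$ to $Z_{*}+Z_{1}$. Let
$B_{m}^{*}=B_{m}(0,\cdot,m_{0},Du_{*})\in C^{\theta'}$. The two components of
$\mathcal{E}(Z_{1})-\mathcal{E}(Z_{2})$ are
\begin{gather*}
\mathcal{I}\dv\big((\overline{B_{p}}-A)Dw+(\overline{B_{m}}-B_{m}^{*})\mu\big)
+\mathcal{I}\dv(B_{m}^{*}\mu),\\
S(T-t)\big((\overline{G_{m}}-g)\mu(T)\big)
-\varepsilon\int_{t}^{T}S(s-t)\big(\overline{\Ham_{m}}\,\mu+\overline{\Ham_{p}}\cdot Dw\big)\,ds.
\end{gather*}
The functions $B_{p}$ and $B_{m}$ are of class $C^{2}$, and $G_{m}$ is of class $C^{3}$. Consequently
\[
\|\overline{B_{p}}-A\|_{\theta}+\|\overline{B_{m}}-B_{m}^{*}\|_{\theta}
+\|\overline{G_{m}}-g\|_{1+\theta}\leq C\rho+o(1)\quad\text{as }T\to0,
\]
where $o(1)$ accounts for the dependence of $B$ on $t$. The last term in each component gains a
positive power of $T$, by the right-hand column of \eqref{Ibounds}. So the Lipschitz constant of
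$\mathcal{E}$ on the ball is at most $C\rho+o(1)$. Choosing $\rho$ and then $T_{0}$ small makes
$(I-\mathcal{K})^{-1}\mathcal{E}$ a contraction of the ball into itself.

At the unique fixed point, $m$ solves a Fokker--Planck equation with bounded drift. Testing with
$\min\{m,0\}$ and applying Gronwall's inequality gives $m\geq0$. Finally, the solution is classical
by Lemma \ref{regularityLemma}(i), whose proof uses $\Ham$ only near the range of $(m,Du)$.
\end{proof}

\begin{remark}
The constant $2$ in \eqref{payoffCondition} is the threshold found in the linear example of
\cite{CGM}. The following nonlinear example shows that ``definite'' cannot be weakened to
``semidefinite.'' Let $\varepsilon\Ham=|p|^{2}$, let $m_{0}$ be smooth and positive, and let
$G(x,m)=G_{0}(x)-\log m$, where $G_{0}$ is smooth but not real analytic. Then $2I+gA=0$. Suppose
that a classical solution exists and is continuous up to $t=T$. As in the Hopf--Cole transformation,
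direct computation shows that $\psi=me^{u}$ solves $\psi_{t}=\Delta\psi$. So $\psi(T)$ is real
analytic. But $\psi(T)=e^{G_{0}}$. Hence there is no such solution for any $T>0$.
\end{remark}

\subsection{Problems with congestion}\label{congestionSection}

Let $1<\gamma\leq2$, $\alpha\geq0$, $r\geq0$, and $\kappa=\alpha/(\gamma-1)$. Consider
$\Ham=\Ham^{0}(t,x,m,p)-f(t,x,m)$, where, for some $c,C>0$,
\begin{equation}\label{APclass}
\begin{gathered}
\Ham^{0}(t,x,m,0)\leq C,\qquad\Ham^{0}\geq-C\jm^{\kappa},\qquad
|\Ham^{0}_{p}|\leq C+C\frac{|p|^{\gamma-1}}{\jm^{\alpha}},\\
p\cdot\Ham^{0}_{p}-\Ham^{0}\geq c\frac{|p|^{\gamma}}{\jm^{\alpha}}-C\jm^{\kappa},\qquad
cm^{r}-C\leq f\leq C\jm^{r}.
\end{gathered}
\end{equation}
The conditions on $\Ham^{0}$ follow from the structure conditions for non-singular congestion in
\cite[Section 2]{AP}.

\begin{corollary}\label{congestionCorollary}
Suppose that either $\alpha>0$, or $\gamma<2$ and $r>0$. Let $T$ and $\varepsilon$ be any positive
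numbers, and let $m_{0}$ be a probability density.
\begin{enumerate}
\item[(i)] Assume {\bf(H1)}, \eqref{APclass}, and $(d+2-\gamma')r<\gamma'+(d+2)\kappa$. If
$m_{0}\in L^{\infty}$ and $u_{T}\in W^{1,\infty}$, then \eqref{uEq}--\eqref{BC} has a bounded solution.
\item[(ii)] Let $\Ham$ be given by \eqref{model}, with $\alpha\leq4/\gamma'$ and with $f_{0}$
continuous and uniformly Lipschitz in $x$. Assume \eqref{ourRange}. If
$m_{0},u_{T}\in W^{2,\infty}$, then \eqref{uEq}--\eqref{BC} has exactly one bounded solution.
\end{enumerate}
The solution is classical if $\Ham$ is of class $C^{3}$ for $m>0$. In {\rm(ii)}, this is the case
when $f_{0}$ is smooth and either $\nu>0$ or $\gamma=2$.
\end{corollary}

\begin{proof}
Put
\[
\beta=\max\{r,\kappa\},\qquad\sigma=\frac{2}{\gamma'}\kappa+\Big(1-\frac{2}{\gamma'}\Big)\beta,\qquad
\Xi=\frac{|p|^{\gamma}}{\jm^{\alpha}}.
\]
Then $\kappa\leq\sigma\leq\beta$ and $\sigma>0$. The bounds \eqref{growth1} follow directly from
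\eqref{APclass}, and so does $p\cdot\Ham_{p}-\Ham\geq c(\Xi+\jm^{\beta})-C\jm^{\kappa}$. Since
$|p|^{\gamma-1}\jm^{-\alpha}=(\Xi\jm^{-\kappa})^{1/\gamma'}$, Young's inequality gives
\[
\jm^{\sigma}|\Ham_{p}|^{2}\leq C\jm^{\sigma}+C\,\Xi^{2/\gamma'}\jm^{\beta(1-2/\gamma')}
\leq C(\Xi+\jm^{\beta}).
\]
This proves \eqref{growth2}, so {\bf(H3)} holds. We have $\beta-\sigma=2(\beta-\kappa)/\gamma'$. If
$r\leq\kappa$, then $\beta=\sigma$, and Theorem \ref{existenceTheorem}(b) applies. If $r>\kappa$, then
$\beta=r$, and for any $n$,
\[
n(\beta-\sigma)<2(\beta+1)\quad\Longleftrightarrow\quad(n-\gamma')r<\gamma'+n\kappa.
\]
Taking $n=d+2$ proves (i).

For (ii), write $\Ham^{0}=\jm^{-\alpha}h(p)$ with $h=(\nu+|p|^{2})^{\gamma/2}/\gamma$. Then
$|h_{p}|\leq|p|^{\gamma-1}$ and $p\cdot h_{p}-h\geq|p|^{\gamma}/\gamma'-\nu^{\gamma/2}$, so
\eqref{APclass} holds. We next check the condition of Lions, which says that $\Ham^{0}$ makes a
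nonnegative contribution to $\mathcal{M}$. By continuity we may assume $\nu>0$. The Jacobian of
$(m,p)\mapsto(-\Ham^{0},m\Ham^{0}_{p})$ has the quadratic form
\[
\jm^{-\alpha}\Big(\frac{\alpha h}{\jm}\,\eta^{2}-\frac{\alpha m}{\jm}(h_{p}\cdot\xi)\,\eta
+m\,h_{pp}\xi\cdot\xi\Big),\qquad(\eta,\xi)\in\R\times\R^{d}.
\]
This is nonnegative if $\alpha(h_{p}\cdot\xi)^{2}\leq4h\,h_{pp}\xi\cdot\xi$. Convexity of
$h^{1/\gamma}$ gives $(h_{p}\cdot\xi)^{2}\leq\gamma'h\,h_{pp}\xi\cdot\xi$, so $\alpha\leq4/\gamma'$
suffices. Consequently
\[
\mathcal{M}\geq(m_{1}^{r}-m_{2}^{r})(m_{1}-m_{2})-C|x_{1}-x_{2}|\,|m_{1}-m_{2}|,
\]
and uniqueness follows from Theorem \ref{uniquenessTheorem}(ii). Finally, by the Cauchy--Schwarz and
Young inequalities,
\begin{gather*}
(m_{1}^{r}-m_{2}^{r})(m_{1}-m_{2})\geq\frac{4r}{(r+1)^{2}}
\Big(m_{1}^{\frac{r+1}{2}}-m_{2}^{\frac{r+1}{2}}\Big)^{2},\\
|x_{1}-x_{2}|\,|m_{1}-m_{2}|\leq\big(\sqrt{m_{1}}-\sqrt{m_{2}}\big)^{2}+|x_{1}-x_{2}|^{2}(m_{1}+m_{2}).
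\end{gather*}
Thus {\bf(H4)} holds when $r>\kappa$. The equivalence above with $n=d$ shows that Theorem
\ref{existenceTheorem}(c) applies.
\end{proof}

Part (i) places no upper bound on $\alpha$. For $\nu=0$ and $\alpha>0$, part (ii) shows that the
unique weak solution of \cite{AP} has bounded $m$ and $Du$. For $\alpha=0$, the range
\eqref{ourRange} is strictly larger than \eqref{CGrange} because
\[
(d-2)(d+2-\gamma')-d(d-\gamma')=2\gamma'-4>0.
\]

Hamiltonians which are singular at $m=0$, such as $|p|^{\gamma}/m^{\alpha}$, are covered by Theorem
\ref{existenceTheorem}(a) when {\bf(H2)} holds with $\rho<\operatorname{ess\,inf}m_{0}$. In that
case $\mathcal{R}_{\rho}$ avoids $m=0$, so $\Ham$ may be modified near $m=0$ without affecting the
solution.

\subsection{Final remarks}

Two examples show the limits of any theorem which assumes no structure.

First, some smallness is necessary; for an aggregation model on $\R^{d}$ this is shown in
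\cite{CGh}. On the torus, take $\Ham=m^{3}p_{1}\sin x_{1}$. Since $\int m=1$ and
$|\sin x_{1}|^{-2/3}$ is integrable, H\"older's inequality gives $\int m^{4}\sin^{2}x_{1}\geq c>0$.
Hence a bounded solution satisfies
\[
\frac{d}{dt}\int m\cos x_{1}=-\int m\cos x_{1}+\varepsilon\int m^{4}\sin^{2}x_{1}\geq c\varepsilon-1,
\]
which forces $(c\varepsilon-1)T\leq2$. So for $T\geq1$ and $\varepsilon>3/c$ there is no bounded
solution. For long horizons, {\bf(H2)} therefore has the right form.

Second, the assumption $m_{0}\in L^{\infty}$ cannot be relaxed. Let $m_{0}$ be any probability
density which is not essentially bounded. For each integer $j\geq1$, the set of $(t,x)$ with
$0<t<1/j$ and $S(t)m_{0}(x)>j$ has positive measure $a_{j}$. Choose a smooth increasing $f\geq0$
with $f(j)\geq j/a_{j}$, and let $\Ham=-f(m)$. Then $m=S(t)m_{0}$, and $\iint f(m)=\infty$ for every
$T$. Hence $\int u(t)\to\infty$ as $t\to0$, for every $\varepsilon$ and $T$. Since $H^{s-1}$
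contains unbounded densities when $1\leq s\leq1+d/2$, the Sobolev range $s>1+d/2$ is optimal.

We do not claim that the exponents in cases (b) and (c) of Theorem \ref{existenceTheorem} are
optimal. In particular, we have not settled the question raised in \cite{CG} of whether monotone
problems have classical solutions for every $r$ in every dimension. Our large-data results also
leave open superquadratic Hamiltonians, singular congestion, and local payoffs over long horizons.

\end{document}
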